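# A Short Construction of the Noncommutative Homological Mirror Functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Cho, Hong and Lau on noncommutative mirrors. A finite set of Lagrangians determines a quiver algebra with a central element, and an $A_\infty$-functor from the Fukaya category to its matrix factorizations, injective on the Floer cohomology out of those Lagrangians. The proof neither extends the $A_\infty$-structure to noncommutative coefficients nor deforms it. Centrality, the matrix factorization equation and the functor equations come from one identity, read on words of length zero, one, and at least two.

## 1. Introduction

Mirror symmetry predicts that the symplectic geometry of a manifold $X$ can be read from the algebraic geometry of a second space. Kontsevich [K] expressed this as an equivalence of categories, while Strominger–Yau–Zaslow [SYZ] proposed to build the second space from a family of Lagrangians in $X$. One would like a construction of the mirror that brings a functor with it.

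Cho–Hong–Lau [CHL1] obtained such a construction from the formal deformations of an immersed Lagrangian. They combined the weak bounding cochains of [FOOO] with Fukaya's Yoneda functor [F]. In [CHL2] they allowed a set of Lagrangians $\mathbb L=\{L_1,\dots,L_k\}$ and noncommuting deformation parameters.

In outline, odd Floer generators $X_e$ between the $L_i$ give the arrows $x_e$ of a quiver. One expands the series
$$\sum x_{e_n}\cdots x_{e_1}\otimes m_n(X_{e_1},\dots,X_{e_n})$$
in a basis of the Floer complex. The coefficients of the units add up to a potential $W$. The other coefficients are the relations of a quiver algebra $\mathcal A$. We reprove the two theorems stated in the introduction of [CHL2].

**Theorem 1.1** (Theorems 4.2 and 4.3). *The Floer operations define an $A_\infty$-functor $\mathcal F:\mathrm{Fuk}(X)\to \mathrm{MF}(\mathcal A,W)$. For every object $U$, it is injective on $\mathrm{Hom}(\mathbb L,U)$ and on $H^\bullet(\mathrm{Hom}(\mathbb L,U))$.*

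**Theorem 1.2** (Theorem 3.3). *The potential $W$ lies in the center of $\mathcal A$.*

The proof in [CHL2] has six steps:

1. Extend the $A_\infty$-structure over a noncommutative base.
2. Deform it by $b=\sum x_eX_e$, following [FOOO].
3. Prove that $W$ is central.
4. Prove that the deformed Floer differential squares to $W$.
5. Check the functor equations, for which the reader is referred to [CHL1].
6. Construct a chain map splitting the functor on $\mathrm{Hom}(\mathbb L,U)$.

The shortest treatment of step 5 known to us is in the commutative setting, in Cho–Lee–Shin [CLS, §3] and in [CHL3, §2.2]. It matches the terms of the functor equation with those of the deformed $A_\infty$-relation. It uses a simplification of signs that [CHL3] credits to Sangwook Lee. Bocklandt–van de Kreeke [BK, §7] and Hong–Lau–Tan [HLT] explain the noncommutative construction through Koszul duality.

Our proof does this matching once, in the undeformed category. Steps 1 and 2 are replaced by one resummation, Lemma 3.2, whose first case is step 3. Steps 4 and 5 become a single equation, because one formula with one sign gives both the differential and all components of the functor. In step 6 we keep the idea of [CHL2], evaluation at the unit with $b=0$. Setting $b=0$ first removes the chain map computation.

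The underlying mechanism, that only $m_2$ sees a unit, is that of [FOOO, CHL1, CHL2]. The sorting of terms in Theorem 4.2 is of the same kind as in [CLS, CHL3]. What we contribute is the removal of the intermediate structures and of the separate verifications. The only facts used about the Fukaya category are the $A_\infty$-relations and the unit axioms. As in [CHL2], we take a strictly unital model of it as given.

Section 2 fixes notation. Section 3 constructs $(\mathcal A,W)$ and proves centrality. Section 4 constructs the functor and proves injectivity. A single Lagrangian is the case $k=1$ throughout.

## 2. A-infinity categories and matrix factorizations

In this section we recall the definitions and write them in terms of words. All gradings are in $\mathbb Z_2$. The ground ring $\Bbbk$ is commutative, for instance the Novikov ring $\Lambda_0$, the Novikov field $\Lambda$, or $\mathbb C$.

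### 2.1. Review of A-infinity categories

Let $\mathcal C$ be a strictly unital $A_\infty$-category over $\Bbbk$, possibly with $m_0\neq0$. A *word* from $U_0$ to $U_n$ is a tensor $w=v_1\cdots v_n$ of homogeneous morphisms $v_r\in\mathrm{Hom}(U_{r-1},U_r)$. There is an empty word $\emptyset$ at each object. Put
$$|w|'=\sum_r(|v_r|-1),\qquad m(w)=m_n(v_1,\dots,v_n),\qquad \hat dw=\sum_{w=ucv}(-1)^{|u|'}\,u\,m(c)\,v .$$
The morphism $m(w)$ has degree $|w|'$. In the last sum any of $u,c,v$ may be empty, and we call $c$ the *inner block*. The $A_\infty$-relations are
$$m(\hat dw)=0. \tag{2.1}$$
The unit axioms are
$$m(\mathbf 1v)=v,\qquad m(v\mathbf 1)=(-1)^{|v|}v,\qquad m(w)=0\ \text{ if $w$ contains a unit and has length}\neq2. \tag{2.2}$$

Let $\mathcal C_0$ be the full subcategory of objects with $m_0=0$. In the geometric setting $\mathcal C_0=\mathrm{Fuk}(X)$. Any bounding cochains carried by its objects are included in the operations $m$.

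### 2.2. A-infinity functors to matrix factorizations

Let $W$ be a central element of a $\Bbbk$-algebra $\mathcal A$. A *matrix factorization* is a graded projective left $\mathcal A$-module with an odd endomorphism $\delta$ such that $\delta^2=W$. These form a dg category $\mathrm{MF}(\mathcal A,W)$. Its morphisms are the $\mathcal A$-linear maps, with differential $d\phi=\delta\phi-(-1)^{|\phi|}\phi\delta$.

We regard it as an $A_\infty$-category by the standard rule [S, §1a]:
$$m_2(\phi,\psi)=(-1)^{|\phi|}\psi\phi,\qquad m_1(\phi)=(-1)^{|\phi|}d\phi=m_2(\phi,\delta)+m_2(\delta,\phi).$$

An $A_\infty$-functor $\mathcal F:\mathcal C_0\to\mathrm{MF}(\mathcal A,W)$ assigns a matrix factorization $(\mathcal F(U),\delta)$ to each object. To each nonempty word $w$ from $U$ to $V$ it assigns, multilinearly, a morphism $\mathcal F(w):\mathcal F(U)\to\mathcal F(V)$ of degree $|w|'+1$. These must satisfy
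$$\mathcal F(\hat dw)=m_1(\mathcal F(w))+\sum_{w=uv,\ u,v\neq\emptyset}m_2(\mathcal F(u),\mathcal F(v)).$$

As is usual with twisting cochains, set $\mathcal F(\emptyset)=\delta$. The $m_1$ term then supplies the two decompositions missing from the sum. Hence the functor equations and the equation $\delta^2=W$ together read
$$\mathcal F(\hat dw)+\sum_{w=uv}(-1)^{|u|'}\,\mathcal F(v)\,\mathcal F(u)=\begin{cases}W\cdot\mathrm{id},& w=\emptyset,\\ 0,& w\ne\emptyset.\end{cases} \tag{2.3}$$

## 3. The mirror quiver algebra and the centrality theorem

In this section we attach a pair $(\mathcal A,W)$ to a set of objects $\mathbb L=\{L_1,\dots,L_k\}$ of $\mathcal C$. We then prove the identity on which the rest depends.

### 3.1. Mirror construction

Assume that each $\mathrm{Hom}(L_i,U)$ is free of finite rank. For compact $L_i$ this holds in transverse, Morse–Bott and minimal models. Write $\mathrm{Hom}(\mathbb L,U)=\bigoplus_i\mathrm{Hom}(L_i,U)$.

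Fix homogeneous bases of the modules $\mathrm{Hom}(L_i,L_j)$, containing the units $\mathbf 1_i$. Choose any set $\{X_e\}$ of odd basis elements, for example the odd immersed generators.

Let $Q$ be the quiver with vertices $1,\dots,k$ and an arrow $x_e:i\to j$ for each $X_e\in\mathrm{Hom}(L_i,L_j)$. Paths compose from right to left, and $\pi_i$ is the trivial path at $i$. A path $\gamma=x_{e_n}\cdots x_{e_1}$ determines the word $X_\gamma=X_{e_1}\cdots X_{e_n}$, which is empty if $\gamma$ is trivial. Thus
$$X_{\beta\alpha}=X_\alpha X_\beta,\qquad |X_\gamma|'=0 .$$

Let $K$ be the algebra of formal $\Bbbk$-linear series of paths, with the path-length topology. In each sum below only finitely many terms contribute to a given path, so the sums may be rearranged freely. Other completions are treated in Remark 4.5.

**Definition 3.1** ([CHL2]). Let $X_f$ run over the even basis elements other than the units, and expand
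$$\sum_\gamma\gamma\otimes m(X_\gamma)=\sum_iW_i\otimes\mathbf 1_i+\sum_fP_f\otimes X_f. \tag{3.1}$$
Let $R\subset K$ be the closure of the two-sided ideal generated by the $P_f$. Set $\mathcal A=K/R$ and $W=\sum_iW_i$.

The left side of (3.1) is the series written $m(e^b)$ in [CHL2]. Each $W_i$ is a series of loops at $i$, so $\pi_iW=W_i=W\pi_i$.

### 3.2. Centrality

**Lemma 3.2.** *Let $w$ be a word from $L_j$ to $U$. Let $\gamma$ run over the paths, and $x_e$ over the arrows, that end at $j$. In $\mathcal A\otimes\mathrm{Hom}(\mathbb L,U)$,*
$$\sum_\gamma\gamma\otimes m\big((\hat dX_\gamma)\,w\big)=
\begin{cases}
\sum_e(x_eW-Wx_e)\otimes X_e,& w\text{ has length }0,\\
W_j\otimes w,& w\text{ has length }1,\\
0,& w\text{ has length}\ge2.
\end{cases}$$

*Proof.* The left side is
$$\sum_{\alpha,\kappa,\beta}\beta\kappa\alpha\otimes m\big(X_\alpha\,m(X_\kappa)\,X_\beta\,w\big)=\sum_{\alpha,\beta}\beta W\alpha\otimes m(X_\alpha\,\mathbf 1\,X_\beta\,w),$$
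with both sums over composable paths. Here we summed over $\kappa$ using (3.1), and the terms containing a $P_f$ vanish over $\mathcal A$.

By (2.2), only words $X_\alpha\mathbf 1X_\beta w$ of length two contribute. If $w$ is empty, these give $m(\mathbf 1X_e)=X_e$ and $m(X_e\mathbf 1)=-X_e$. If $w$ has length one, there is only $m(\mathbf 1w)=w$. If $w$ is longer, there are none. ∎

**Theorem 3.3** (Centrality). *$W$ is central in $\mathcal A$.*

*Proof.* For $w=\emptyset$ the left side in Lemma 3.2 vanishes by (2.1). The $X_e$ belong to a basis, so $x_eW=Wx_e$ for every arrow. Since $W$ also commutes with the $\pi_i$, it commutes with every path, and by continuity with all of $\mathcal A$. ∎

## 4. The mirror functor

In this section we define the functor by one formula and prove Theorem 1.1.

**Definition 4.1.** For an object $U$, let
$$\mathcal F(U)=\bigoplus_j\mathcal A\pi_j\otimes\mathrm{Hom}(L_j,U),$$
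graded by the second factor. For a possibly empty word $w$ from $U$ to $V$, define $\mathcal F(w):\mathcal F(U)\to\mathcal F(V)$ by
$$\mathcal F(w)(a\otimes p)=(-1)^{|p|}\sum_\gamma a\gamma\otimes m(X_\gamma\,p\,w). \tag{4.1}$$
Here $a\in\mathcal A\pi_j$, $p\in\mathrm{Hom}(L_j,U)$, and $\gamma$ runs over the paths ending at $j$.

The module $\mathcal F(U)$ is projective because the $\pi_j$ are idempotents. It is generated by the elements $\pi_j\otimes p$, which we write simply as $p$. The map $\mathcal F(w)$ is $\mathcal A$-linear and continuous, of degree $|w|'+1$.

**Theorem 4.2.** *With $\delta=\mathcal F(\emptyset)$, Definition 4.1 gives an $A_\infty$-functor $\mathcal C_0\to\mathrm{MF}(\mathcal A,W)$.*

*Proof.* We must prove (2.3). Both sides are $\mathcal A$-linear, the right side by Theorem 3.3. So it suffices to evaluate them on $p\in\mathrm{Hom}(L_j,U)$.

An inner block of the word $X_\gamma\,p\,w$ lies to the left of $p$, contains $p$, or lies to the right of $p$. Relation (2.1) for this word is therefore
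$$m\big((\hat dX_\gamma)\,p\,w\big)=-\sum_{\gamma=\beta\alpha,\ w=uv}m\big(X_\alpha\,m(X_\beta\,p\,u)\,v\big)+(-1)^{|p|}\,m\big(X_\gamma\,p\,\hat dw\big).$$
Tensor with $\gamma$ and sum over $\gamma$. By Lemma 3.2 for the word $pw$, the left side becomes $Wp$ if $w=\emptyset$, and $0$ otherwise. The last term becomes $\mathcal F(\hat dw)\,p$.

Since $m(X_\beta\,p\,u)$ has degree $|p|+|u|'+1$, applying (4.1) twice gives
$$(-1)^{|u|'}\mathcal F(v)\mathcal F(u)\,p=-\sum_{\alpha,\beta}\beta\alpha\otimes m\big(X_\alpha\,m(X_\beta\,p\,u)\,v\big).$$
So the remaining term becomes $\sum_{w=uv}(-1)^{|u|'}\mathcal F(v)\mathcal F(u)\,p$. This is (2.3). ∎

For injectivity the $L_i$ must themselves be objects of the source category, as they are in Theorem 1.1.

**Theorem 4.3** (Injectivity). *Suppose that $L_1,\dots,L_k$ lie in $\mathcal C_0$. For every $U$ in $\mathcal C_0$, the map $q\mapsto\mathcal F(q)$ is injective on $\mathrm{Hom}(\mathbb L,U)$ and on its cohomology.*

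*Proof.* The map is a direct sum over $i$, so let $q\in\mathrm{Hom}(L_i,U)$ be homogeneous. Let $J\subset K$ be the closed ideal of series that involve no trivial path. As $m_0=0$ on $\mathbb L$, every $P_f$ lies in $J$. Hence $R\subset J$, and $\mathcal F(V)/J\mathcal F(V)=\mathrm{Hom}(\mathbb L,V)$ for every $V$.

Each $\mathcal A$-linear map $\phi$ induces a map $\bar\phi$ on these quotients. By (4.1) and (2.2),
$$\bar\delta(p)=(-1)^{|p|}m_1(p),\qquad \bar\delta(\mathbf 1_i)=0,\qquad \overline{\mathcal F(q)}(\mathbf 1_i)=q.$$
Thus $\mathcal F(q)=0$ forces $q=0$. If $\mathcal F(q)=m_1(\phi)=(-1)^{|\phi|}\delta\phi-\phi\delta$, reduce modulo $J$ and evaluate at $\mathbf 1_i$. This gives $q=m_1(\bar\phi(\mathbf 1_i))$, so $q$ is exact. ∎

This completes the proof of Theorems 1.1 and 1.2. We close by comparing with the variants and conventions of [CHL2].

**Remark 4.4** (Weakly unobstructed objects). The proof of (2.3) did not use $m_0=0$. Consider the objects with $m_0=\lambda\mathbf 1$, for a fixed $\lambda\in\Bbbk$. By (2.2), $\mathcal F(\mathbf 1)=\mathrm{id}$, and $\mathcal F$ vanishes on longer words containing a unit. So $m_0$ enters (2.3) only for $w=\emptyset$, where the equation reads $\delta^2=W-\lambda$.

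We obtain a functor $\mathrm{Fuk}_\lambda(X)\to\mathrm{MF}(\mathcal A,W-\lambda)$. If the $L_i$ lie in $\mathrm{Fuk}_\lambda(X)$, the $P_f$ still lie in $J$, and the proof of Theorem 4.3 applies unchanged.

**Remark 4.5** (Completions). In [CHL2, Chapter 6] the path algebra is completed by energy, so $K$ consists of the series whose Novikov coefficients tend to zero. This presupposes that the series defining the deformed operations converge. That is, for a fixed word $w$ and morphism $Z$, the elements $m(X_\alpha w)$ and $m(X_\alpha ZX_\beta w)$ tend to zero as the total length of the paths grows.

Since $m$ respects the energy filtration, the terms of the multiple sums in Lemma 3.2 and Theorem 4.2 then tend to zero too. Indeed, below a given energy only finitely many inner paths contribute, and for each of them only finitely many outer paths. These sums can therefore be rearranged. The ideal $J$ is again closed and the paths span a dense submodule, so the proofs hold as written.

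For $U\notin\mathbb L$, finite rank of $\mathrm{Hom}(L_i,U)$ serves only to make $\mathcal F(U)$ projective. For chain models of infinite rank, the same computations apply to completed tensor products and continuous maps.

**Remark 4.6** (Signs). Our differential is $\delta(p)=(-1)^{|p|}m_1^{b,0}(p)$, as in [CHL2, Definition 4.4]. On nonempty words, (4.1) agrees with the functor of [CHL2] up to sign. The sign printed there is $(-1)^{|p|'|w|'}$, which would send a unit to $-\mathrm{id}$. The sign $(-1)^{|p|}$ makes the functor strictly unital and lets one formula serve for all words.

## References

[BK] R. Bocklandt and J. van de Kreeke, *Deformed mirror symmetry for punctured surfaces*, J. Algebra 672 (2025), 413–602; arXiv:2305.12608.

[CHL1] C.-H. Cho, H. Hong and S.-C. Lau, *Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$*, J. Differential Geom. 106 (2017), 45–126.

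[CHL2] C.-H. Cho, H. Hong and S.-C. Lau, *Noncommutative homological mirror functor*, Mem. Amer. Math. Soc. 271 (2021); arXiv:1512.07128.

[CHL3] C.-H. Cho, H. Hong and S.-C. Lau, *Gluing localized mirror functors*, arXiv:1810.02045.

[CLS] C.-H. Cho, S. Lee and H.-S. Shin, *Pairings in mirror symmetry between a symplectic manifold and a Landau–Ginzburg B-model*, arXiv:1810.11172.

[F] K. Fukaya, *Floer homology and mirror symmetry II*, Adv. Stud. Pure Math. 34 (2002), 31–127.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian intersection Floer theory: anomaly and obstruction*, AMS/IP Stud. Adv. Math. 46, 2009.

[HLT] H. Hong, S.-C. Lau and J. Tan, *Mirror functor for deformed preprojective algebras*, arXiv:2608.05764.

[K] M. Kontsevich, *Homological algebra of mirror symmetry*, Proc. ICM (Zürich, 1994), Birkhäuser, 1995, 120–139.

[S] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.

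[SYZ] A. Strominger, S.-T. Yau and E. Zaslow, *Mirror symmetry is T-duality*, Nuclear Phys. B 479 (1996), 243–259.
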